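# Global regularity and modified scattering for 3D Vlasov-wave systems without null condition: polynomial decay in momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massive relativistic Vlasov equation coupled to wave equations through an arbitrary force of order $0$ or $1$ in the momentum. For small distribution functions with polynomial decay, we prove global regularity, optimal decay and modified scattering. This proves a conjecture of Bigorgne and removes the exponential momentum weights from his derivative and scattering estimates. The proof uses the light cone modulation of X. Wang. Polynomially weighted gradient bounds propagate for forces of order $0$, and we show that they can fail for forces of order $1$.

## 1. Introduction

### 1.1. An overview

A massive particle passes through the outgoing light cone only once, but the passage can be long. A particle of momentum $v$ may spend a time of order $|v|^2$ in the region where waves decay only like $1/t$.

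Wang [10] built a vector field method around this passage. If a free particle meets the cone at time $t_*$, its *modulation* is $(t-t_*)/\langle v\rangle^2$, a quantity controlled by the distance to the cone. He uses the vector field $\nabla_v+(t-t_*)\nabla_v\hat v\cdot\nabla_x$, which turns a loss of $t$ into a loss of distance to the cone. He also singles out the spatial derivatives orthogonal to $v$, which carry a stronger momentum weight. In [10, 11] these ideas were applied to the Vlasov-Nordström and Vlasov-Maxwell systems. Here we apply them to forces with no structure at all.

### 1.2. The Vlasov-wave system

Let $\langle v\rangle=\sqrt{1+|v|^2}$, $\hat v=v/\langle v\rangle$ and $\partial=\nabla_{t,x}$. For $f(t,x,v)\in\mathbb R$ and $\phi(t,x)\in\mathbb R^K$, with $x,v\in\mathbb R^3$, consider
$$\partial_tf+\hat v\cdot\nabla_xf+\big(A(v)\partial\phi\big)\cdot\nabla_vf=0,\qquad(\partial_t^2-\Delta)\phi=\int c(v)f\,dv,\tag{1.1}$$
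with data $(f,\phi,\partial_t\phi)|_{t=0}=(f_0,\phi_0,\phi_1)$. The matrix $A$ and the vector $c$ are smooth. We assume only that, for some $\delta\in\{0,1\}$,
$$|\nabla^jA(v)|\le C_j\langle v\rangle^{\delta-j},\qquad|\nabla^jc(v)|\le C_j\langle v\rangle^{1-j}\qquad(j\ge0).\tag{1.2}$$
The Lorentz force has order $\delta=0$, and the force in the Einstein-Vlasov system has order $\delta=1$.

For the Vlasov-Maxwell system, small compactly supported data were treated by Glassey-Strauss [8], and unbounded momenta by Schaeffer [9]. All support conditions were removed by Bigorgne [1] and Wang [11], and Wei-Yang [12] allowed large fields. Modified scattering is proved in [2, 5]. For the Vlasov-Nordström system see [6, 10]. The results that estimate derivatives of $f$ for unrestricted data rely on the null structure of the force.

The closest work is that of Bigorgne [3], who introduced (1.1) with coefficients polynomial in $\hat v$, up to powers of $\langle v\rangle$. He proved global existence, decay of $\partial\phi$ and $\partial^2\phi$, and modified scattering at rate $t^{-1/3}$. He requires $\nabla f_0$ to decay like a stretched exponential in $v$ if $\delta=0$, and slightly faster than exponentially if $\delta=1$. He also showed that large waves can be unstable when $\delta=1$. Two questions were left open.

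1. Do global existence and optimal decay of $\partial\phi$ and $\int f\,dv$ hold when $|f_0|\le\epsilon\langle|x|+|v|\rangle^{-100}$? This is [3, Conjecture 1.5], which he expected to follow by adapting [12].
2. Is the exponential decay needed for his theorem, which also controls derivatives and gives modified scattering? This is [3, Remark 1.6], where a different approach is said to be probably necessary.

### 1.3. A rough statement of the main result and the outline of this paper

The precise statement is Theorem 4.1.

**Theorem 1.1** (A rough statement). *Let the wave data be localized, and small if $\delta=1$. Let $f_0$ be regular with $|f_0|\le\epsilon\langle|x|+|v|\rangle^{-45}$ and $\epsilon$ small. Then (1.1) has a unique global classical solution, which decays at the optimal rates.*

*If $\nabla f_0$ also decays polynomially, with a constant of any size, then $\partial^2\phi$ decays and $f$ exhibits modified scattering. If $\delta=0$, the gradient of $f$ obeys polynomially weighted bounds for all time. If $\delta=1$, it may grow faster than every power of $t$.*

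For the first question we do follow the scheme of [12]. The second needs two further arguments.

The available bound for $\nabla_xf$ is exponentially large in $v$. We apply the logarithmic estimate of Glassey-Strauss [7] on each dyadic momentum shell, with a cutoff radius depending on the shell. The exponential then costs only a polynomial moment of $f$, and the estimate for $\partial^2\phi$ becomes linear.

When $\delta=0$, the exponential loss is not really present. Wang's good derivatives are almost tangent to the light cone, and this replaces the missing null condition.

The paper is organized as follows.

- Section 2 contains the notation and the linear estimates.
- Section 3 defines the modulation and the vector fields along nonlinear characteristics.
- Section 4 states the main theorem and reduces it to the next two sections.
- Section 5 treats the wave part, and Section 6 the Vlasov part.
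- Appendix A constructs the example for $\delta=1$.

## 2. Preliminaries

Write $\mathbf T=\partial_t+\hat v\cdot\nabla_x$ and $\Pi=\mathrm{Id}-\hat v\otimes\hat v=\langle v\rangle\nabla_v\hat v$. Put $\lg\lambda=1+\log\lambda$, and note that $\lambda^{-1}\lg\lambda$ is nonincreasing for $\lambda\ge1$. For $t\ge0$ let $\tau_+=1+t+|x|$, $\tau_-=1+|t-|x||$, and
$$W_1=\tau_+^{-1}\tau_-^{-1},\qquad W_2=\tau_+^{-1}\tau_-^{-2}\lg\tau_-,\qquad W_3=\tau_+^{-3/2}\tau_-^{-1},\qquad W_*=\min\{W_2,W_3\}.$$
Then $W_2\le W_1$ and $\tau_+^{-3}\lg\tau_+\lesssim W_*$.

We write $|\bar\nabla h|$ for the supremum of $|e\cdot\nabla_xh|$ over unit vectors $e\perp x$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_\ell(y)=\chi(|y|/\ell)$.

### 2.1. The initial data

We always assume that $\phi_0\in C^3$, $\phi_1\in C^2$ and $f_0\in C^1$, and that $\langle v\rangle^{40}|\nabla_{x,v}f_0|$ is bounded on $\{|x|\le R\}\times\mathbb R^3$ for each $R$. These qualitative conditions serve to make the solution classical. Set
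$$[\phi]_k=\sup_x\Big(\sum_{i\le k}\langle x\rangle^{2+i}|\nabla^i\phi_0|+\sum_{i<k}\langle x\rangle^{3+i}|\nabla^i\phi_1|\Big).$$
Our standing quantitative assumption is
$$[\phi]_2\le\Lambda,\qquad|f_0|\le\epsilon\langle x\rangle^{-5}\langle v\rangle^{-40}.\tag{2.1}$$
For the derivative estimates we also assume, with $M\ge1$ of any size,
$$[\phi]_3+\sup\langle x\rangle^5\langle v\rangle^{40}|\nabla_{x,v}f_0|\le M.\tag{2.2}$$
Implicit constants may depend on $A$, $c$ and $\Lambda$. Dependence on $M$ or on a time $T$ is always displayed.

### 2.2. Linear estimates

For nonnegative $g$ and $h$ define
$$I_k[g]=\int_{|y|\le t}g(t-|y|,x-y)\frac{dy}{|y|^k},\qquad B_k[h]=t^{-k}\int_{|y|=t}h(x-y)\,dS_y .$$
Let $I_3^\ell$ be $I_3$ restricted to $|y|\ge\ell$. Estimates of the following kind go back to [8].

**Lemma 2.1.** *For $a>2$ and $0<\ell\le1$,*
$$B_1[\langle x\rangle^{-a}]\lesssim\tau_+^{-1}\tau_-^{2-a},\qquad B_2[\langle x\rangle^{-a}]\lesssim\tau_+^{-2}\tau_-^{2-a},\qquad I_1[\tau_+^{-5}]\lesssim W_2,$$
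$$I_2[\tau_+^{-3}]\lesssim W_1,\qquad I_2[\tau_+^{-4}]\lesssim W_*,\qquad I_3^\ell[\tau_+^{-3}]\lesssim\tau_+^{-3}\lg(\tau_+/\ell).$$

*Proof.* Let $r=|x|$ and $m_a=r^{-1}\int_{|t-r|}^{t+r}(1+\sigma)^{-a}d\sigma$. If $r\le\tau_+/4$, then $\tau_-\ge\tau_+/2$ and $m_a\le2\tau_-^{-a}$. Otherwise $r^{-1}\le4\tau_+^{-1}$. Hence
$$m_a\lesssim\tau_+^{-1}\tau_-^{1-a}\quad(a>1),\qquad m_1\lesssim\tau_+^{-1}\lg(\tau_+/\tau_-).$$
For radial $h$ we have $B_1[h]=2\pi r^{-1}\int_{|t-r|}^{t+r}h(\lambda)\lambda\,d\lambda$, which gives the first bound. The second follows from it if $t\ge\tau_+/4$. If $t\le\tau_+/4$, then $\langle x-y\rangle\gtrsim\tau_+$ on the sphere, which suffices.

On the backward cone, $\sigma=t-|y|+|x-y|$ lies in $[|t-r|,t+r]$. Apply the formula for $B_1$ on each sphere and use $\sigma$ as a variable. This gives $I_1[\tau_+^{-a}]\lesssim m_{a-2}$, and hence the third bound.

Next split the cone at $|y|=\tau_+/4$. On the inner part $1+\sigma\ge\tau_+/2$, and on the outer part $I_k\lesssim\tau_+^{1-k}I_1$. This gives the last bound, and also $I_2[\tau_+^{-3}]\lesssim\tau_+^{-2}\lg(\tau_+/\tau_-)$. Finally $I_2[\tau_+^{-4}]\le\tau_-^{-1}I_2[\tau_+^{-3}]$, because $1+\sigma\ge\tau_-$. ∎

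Let $\phi^{\rm lin}\in C^2$ be the free wave with data $(\phi_0,\phi_1)$.

**Lemma 2.2.** *For an absolute constant $C_*$ we have $|\partial\phi^{\rm lin}|\le C_*\Lambda\tau_+^{-1}\tau_-^{-2}$. Under (2.2), $|\partial^2\phi^{\rm lin}|\lesssim M\tau_+^{-1}\tau_-^{-3}$ and $|\bar\nabla\partial\phi^{\rm lin}|\lesssim MW_3$.*

*Proof.* By Kirchhoff's formula, a free wave with data $(\psi_0,\psi_1)$ is $O(B_2[|\psi_0|]+B_1[|\nabla\psi_0|+|\psi_1|])$. Apply this to $\partial\phi^{\rm lin}$, to $\partial^2\phi^{\rm lin}$, and to $\Omega\partial\phi^{\rm lin}$ with $\Omega=x\times\nabla_x$. The last is $O(M\tau_+^{-1}\tau_-^{-2})$. For the tangential bound, use $|\bar\nabla h|\le|x|^{-1}|\Omega h|$ if $|x|\ge\tau_+/4$, and the bound for $\partial^2\phi^{\rm lin}$ otherwise. ∎

### 2.3. The Glassey-Strauss identity

We say that a kernel $a(y,v)$ belongs to $\mathcal S^{k,m}$ if $|\nabla_y^i\nabla_v^ja|\lesssim_{i,j}|y|^{-k-i}\langle v\rangle^{m+2i+j}$. Define
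$$\mathcal I[a,h]=\iint_{|y|\le t}a(y,v)h(t-|y|,x-y,v)\,dy\,dv,\qquad\mathcal B[a,h]=\iint_{|y|=t}a(y,v)h(0,x-y,v)\,dS_y\,dv.$$
For $\xi=(\xi_0,e)\in\mathbb R^{1+3}$ and $\theta=y/|y|$ put
$$\alpha_\xi=\frac{\xi_0-\theta\cdot e}{1-\theta\cdot\hat v},\qquad\beta_\xi=\alpha_\xi\hat v-e,\qquad D_\xi a=-\nabla_y\cdot(a\beta_\xi).$$
Since $1-\theta\cdot\hat v\ge(2\langle v\rangle^2)^{-1}$, we have $\alpha_\xi,\beta_\xi\in\mathcal S^{0,2}$, and $D_\xi$ maps $\mathcal S^{k,m}$ to $\mathcal S^{k+1,m+4}$. When $\xi_0=0$ we write $\alpha_e$ and $D_e$. The next identity is the decomposition of [7]; see also [4].

**Lemma 2.3.** *Let $a\in\mathcal S^{1,5}$, or let $a\in\mathcal S^{2,5}$ vanish for small $|y|$. Let $h\in C^1$, with $\langle v\rangle^{20}(|h|+|\partial h|)$ bounded locally in $(t,x)$. Then*
$$\partial_\xi\mathcal I[a,h]=\mathcal I[\alpha_\xi a,\mathbf Th]+\mathcal I[D_\xi a,h]+\mathcal B[\alpha_\xi a,h].$$

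*Proof.* Let $H(y)=h(t-|y|,x-y,v)$, so that $\nabla_yH=-\theta\partial_th-\nabla_xh$. Since $\beta_\xi\cdot\theta=\alpha_\xi-\xi_0$, we get $\partial_\xi h=\alpha_\xi\mathbf Th+\beta_\xi\cdot\nabla_yH$. Insert this in $\partial_\xi\mathcal I[a,h]=\mathcal I[a,\partial_\xi h]+\xi_0\mathcal B[a,h]$ and integrate by parts in $y$. There is no contribution from $y=0$. ∎

## 3. The modulation and the vector fields

Put $L=(C_*+1)\Lambda$. If $\delta=1$, we assume $\Lambda\le\Lambda_0$, where $\Lambda_0$ is chosen so that $3C_0L\le1/40$, with $C_0$ as in (1.2).

**Definition 3.1.** A field $\Psi\in C^1([0,\infty)\times\mathbb R^3;\mathbb R^{4K})$ is *admissible* if $|\Psi|\le LW_1$ and $\Psi=\Psi^\sharp+\Psi^\flat$ with $|\nabla_x\Psi^\sharp|+|\Psi^\flat|\le LW_2$.

This is a Lipschitz condition at distances larger than $1$, as in [12]. It implies that, for $t\ge2$, $P\ge1$ and $|x|,|x'|\le t(1-\frac1{4P^2})$,
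$$|\Psi(t,x)|\lesssim P^2t^{-2},\qquad|\Psi(t,x)-\Psi(t,x')|\lesssim P^4t^{-3}\log t\,(1+|x-x'|).\tag{3.1}$$
In this section $\Psi$ is admissible and $f$ solves
$$\mathbf Tf+(A\Psi)\cdot\nabla_vf=0,\qquad f|_{t=0}=f_0.\tag{3.2}$$
The characteristics solve $\dot X=\hat V$, $\dot V=A(V)\Psi(t,X)$, and they are global. They satisfy
$$\ddot X=G(V)\Psi(t,X),\qquad G(v):=\langle v\rangle^{-1}\Pi A(v),\qquad|G|\lesssim\langle v\rangle^{\delta-1}.$$

### 3.1. The modulation along a characteristic

For a characteristic starting at $(x_0,v_0)$, let $P=\sup_t\langle V(t)\rangle$ and $u(t)=t-|X(t)|$. We evaluate $\tau_\pm$ along the characteristic. Momentum bounds like (3.3) appear in [3, 12].

**Lemma 3.2.** *For every $s\ge0$,*
$$P\lesssim\langle V(s)\rangle\quad(\delta=0),\qquad P\lesssim\langle V(s)\rangle^{40/39}\quad(\delta=1).\tag{3.3}$$
*There is a unique $t_*\le2P^2|x_0|$ with $u(t_*)=0$. The modulation $d=(t-t_*)/(2P^2)$ satisfies*
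$$\dot u\ge(2P^2)^{-1}\ \text{a.e.},\qquad1+|d|\le\tau_-,\qquad\tau_+\lesssim P^2\langle x_0\rangle\tau_-.\tag{3.4}$$
*Moreover, for $i=0,1$,*
$$\int_0^\infty W_1\,dt\le3\lg P,\qquad\int_0^\infty\frac{dt}{\tau_+^{1/2}\tau_-}\lesssim P,\qquad\int_0^t\frac{\lg^i\tau_-}{\tau_-}ds\lesssim P^2\lg^{i+1}(1+t),\tag{3.5}$$
$$|X(t)-t\hat V(t)|\lesssim|x_0|+P^2\lg(1+t).\tag{3.6}$$

*Proof.* Work first on $[0,T]$. Let $P$ be the supremum over this interval, and let $t_*$ be the point where $|u|$ is smallest. Since $\dot u\ge1-|\hat V|\ge(2P^2)^{-1}$, we have $|u|\ge|d|$.

Split the first integral at $t=P^2$ and substitute $t=P^2\sigma$. By the Cauchy-Schwarz inequality,
$$\int_0^TW_1\,dt\le\log(1+P^2)+\int_1^\infty\frac{d\sigma}{\sigma(1+|\sigma-\sigma_*|/2)}\le\log(1+P^2)+2\le3\lg P.$$
If $\delta=0$, this gives $P\le\langle V(s)\rangle+3C_0L\lg P$. If $\delta=1$, it gives $\log P\le\log\langle V(s)\rangle+\frac1{40}\lg P$. Hence (3.3) holds uniformly in $T$, and we may take $T=\infty$.

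Now $u(t)\ge t/(2P^2)-|x_0|$ and $\tau_+\le1+2t+|x_0|$. This gives the claims on $t_*$ and (3.4).

The second integral in (3.5) is split in the same way, using Hölder's inequality with exponents $3$ and $3/2$. In the third, replace $\tau_-$ by $1+|d|$ and integrate in $d$. Finally $\frac d{dt}(X-t\hat V)=-tG\Psi=O(\tau_-^{-1})$, which gives (3.6). ∎

### 3.2. Decay of momentum averages

We regard $P$ and $x_0$ as functions of $(t,x,v)$, through the characteristic passing through that point. By (2.1) and (3.3), $|f|\lesssim\epsilon\langle x_0\rangle^{-5}P^{-39}$. The next proof adapts the comparison of two characteristics in [12].

**Lemma 3.3.** *With $\varrho=\int\langle v\rangle^{13}|f|\,dv$, we have*
$$\varrho\lesssim\epsilon\tau_+^{-3},\qquad W_1\varrho\lesssim\epsilon\tau_+^{-5},\qquad\int\langle v\rangle^{13}|x-t\hat v||f|\,dv\lesssim\epsilon\tau_+^{-3}\lg\tau_+.\tag{3.7}$$

*Proof.* By (3.4) and (3.6), it suffices to show that $\int P^{15}\langle x_0\rangle|f|\,dv\lesssim\epsilon\tau_+^{-3}$. Fix $(t,x)$ and $P_1,R\ge1$, and let $\mathcal E=\{v:P\le P_1,\ \langle x_0\rangle\le R\}$. We claim that
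$$|\mathcal E|\lesssim P_1^{20}R^3\tau_+^{-3}.$$
The lemma then follows, since $\sum P_1^{15-39+20}R^{1-5+3}$ converges over dyadic $P_1$ and $R$.

Let $t_1=\kappa P_1^5R$ with a large constant $\kappa$. We may assume that $\mathcal E\ne\emptyset$, so that $\tau_+\le4\max\{t,t_1\}$. If $t\le t_1$, the claim follows from $|\mathcal E|\lesssim P_1^3$.

Let $t>t_1$, and take two characteristics $X,X'$ through $(t,x)$ with momenta in $\mathcal E$. For $s\ge t_1$, both lie in the ball of radius $s(1-\frac1{4P_1^2})$. As a function of $\hat v$, the matrix $G$ has Lipschitz constant $O(P_1^2)$ on the ball $|\hat v|^2\le1-P_1^{-2}$. Put $J=X-X'$ and $\mu=\sup_{[t_1,t]}(|J|+s|\dot J|)$. By (3.1),
$$|\ddot J(s)|\lesssim P_1^4s^{-3}\log s\,(1+\mu).$$
The function $Z=J-s\dot J$ satisfies $\dot Z=-s\ddot J$ and $|Z(t_1)|\le5t_1$. For $\kappa$ large, it follows that $\sup_{[t_1,t]}|Z|\le5t_1+\frac16(1+\mu)$.

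Since $(J/s)'=-Z/s^2$ and $J(t)=0$, we have $|J|\le\sup|Z|$. Hence $\mu\le3\sup|Z|$, and so $\mu\le31t_1$. The set $\{\hat v:v\in\mathcal E\}$ therefore has diameter at most $31t_1/t$. As $dv=\langle v\rangle^5d\hat v$, we get $|\mathcal E|\lesssim P_1^5(t_1/t)^3$, which proves the claim. ∎

### 3.3. Commutation rules

Along a characteristic put $p=\nabla_xf$ and $q=\langle v\rangle\nabla_vf$. The adjoint of the variational equation gives
$$\dot p_j=-\langle V\rangle^{-1}(A\partial_{x_j}\Psi)\cdot q,\qquad\dot q=-\Pi p+\mathcal Rq,\qquad|\mathcal R|+|\dot\Pi|\lesssim\langle V\rangle^{\delta-1}|\Psi|.\tag{3.8}$$

Let $\mathcal C_T=\{t\ge0,\ t+|x|\le T\}$. This set contains the backward characteristics and backward cones of its points. Let $\|h\|_t$ be the supremum of $|h|$ over the part of $\mathcal C_T$ up to time $t$. On $\mathcal C_T$, $\langle V\rangle$ changes by a bounded factor, so Gronwall's inequality gives
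$$|p|+|q|\lesssim_T\langle v\rangle^{-39}\exp\Big(C\int_0^t\|\partial\Psi\|_s\,ds\Big).\tag{3.9}$$
The same bound holds for $\partial_tf$, by (3.2).

For global bounds, define $\mathcal N=\sup_t\big(|p|+|q|/(1+t)\big)$ along the characteristic.

**Lemma 3.4.** *If $|\nabla_x\Psi|\le\Theta W_2$, then*
$$\mathcal N\le2(|p(0)|+|q(0)|)\exp\big(C(1+\Theta)P^2\big),\tag{3.10}$$
$$|q+t\Pi p|\lesssim(1+\Theta)P^4\langle x_0\rangle\lg^2(1+t)\,\mathcal N.\tag{3.11}$$

*Proof.* Let $Q(t)$ be the supremum defining $\mathcal N$, taken over $[0,t]$. By (3.8),
$$\frac{|q(t)|}{1+t}\le|q(0)|+\sup_{[0,t]}|p|+\int_0^t|\mathcal R|Q\,ds,\qquad|p(t)|\le|p(0)|+C\int_0^t\tau_+|\nabla_x\Psi|Q\,ds.$$
We have $\tau_+|\nabla_x\Psi|\lesssim\Theta(1+|d|)^{-3/2}$, whose integral is $O(\Theta P^2)$. Also $\int|\mathcal R|\lesssim\lg P$. Gronwall's inequality gives (3.10).

For (3.11) we use Wang's vector field with the true crossing time, namely $m=q+(t-t_*)\Pi p$. By (3.8),
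$$\dot m=\mathcal Rq+(t-t_*)(\dot\Pi p+\Pi\dot p).$$
Since $|t-t_*|\le2P^2\tau_-$, we get $|\dot m|\lesssim(1+\Theta)P^2\tau_-^{-1}\lg\tau_-\,\mathcal N$. Integrate with (3.5) and use $t_*\le2P^2|x_0|$. ∎

## 4. Set-up of the iteration

### 4.1. A precise statement of the main theorem

**Theorem 4.1** (A precise statement). *Assume (1.2). Let $\Lambda>0$, with $\Lambda\le\Lambda_0$ if $\delta=1$. There is $\epsilon_0=\epsilon_0(A,c,\Lambda)>0$ such that the following holds for data as in Section 2.1 satisfying (2.1) with $\epsilon\le\epsilon_0$.*

*(i) The system (1.1) has a unique global solution with $f\in C^1$ and $\phi\in C^2$. It satisfies*
$$|\partial\phi|\le LW_1,\qquad|\partial\phi-\partial\phi^{\rm lin}|\lesssim\epsilon W_1,\qquad\int\langle v\rangle^{13}|f|\,dv\lesssim\epsilon\tau_+^{-3}.\tag{4.1}$$
*There is a continuous function $\Psi_\infty$ on $\{|w|<1\}$ such that, for $t\ge2$,*
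$$|t^2\partial\phi(t,tw)-\Psi_\infty(w)|\lesssim(1-|w|)^{-2}t^{-1}\log^2t.\tag{4.2}$$

*(ii) Assume also (2.2), with $M$ arbitrary. Then $|\partial^2\phi|\lesssim_MW_2$ and*
$$|\nabla_xf|+\frac{\langle v\rangle|\nabla_vf|}{1+t}\lesssim_M\begin{cases}\langle v\rangle^{-37},&\delta=0,\\ \exp(C_M\langle v\rangle^3),&\delta=1.\end{cases}\tag{4.3}$$
*Let $\mathscr C(v)=-G(v)\Psi_\infty(\hat v)$ and $g(t,x,v)=f(t,x+t\hat v+\mathscr C(v)\log t,v)$. There is a continuous $f_\infty$ such that, for $t\ge2$ and all $x,v$,*
$$|g(t,x,v)-f_\infty(x,v)|\lesssim_M\begin{cases}\langle v\rangle^{-31}t^{-1}\log^2t,&\delta=0,\\ \min\{\exp(C_M\langle v\rangle^3)\,t^{-1}\log^2t,\ (\log t)^{-13}\},&\delta=1.\end{cases}\tag{4.4}$$

**Remark 4.2.** Part (i) proves [3, Conjecture 1.5] with exponent $45$ in place of $100$, for data with the qualitative regularity of Section 2.1. Part (ii) answers the second question. It uses third derivatives of $\phi_0$, which Kirchhoff's formula needs in order to bound $\partial^2\phi^{\rm lin}$.

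For $\delta=1$, Proposition A.1 shows that the first line of (4.3) cannot hold in general. In that case we do not know whether a power rate in (4.4) can be uniform in $v$. The polynomial exponents have not been optimized.

### 4.2. Proof of the main theorem

Given an admissible $\Psi$, solve (3.2). Then solve the wave equation in (1.1) with this $f$ and data $(\phi_0,\phi_1)$, and set $\mathcal M\Psi=\partial\phi$. Let $\Psi^0=\partial\phi^{\rm lin}$, which is admissible by Lemma 2.2, and let $\Psi^{n+1}=\mathcal M\Psi^n$.

By Proposition 5.1, every $\Psi^n$ is admissible. By Proposition 5.2, the sequence converges in $C^1_{\rm loc}$ to an admissible fixed point $\Psi$, which gives the unique classical solution. Now (4.1) follows from Proposition 5.1 and Lemma 3.3, and (4.2) from Proposition 5.4.

Assume (2.2), and let $\Theta_n=\sup|\partial\Psi^n|/W_2$. Then $\Theta_0\lesssim M$. Proposition 5.3 gives $\Theta_{n+1}\le C_M+C\epsilon\Theta_n$, with $C$ independent of $M$. We take $\epsilon_0\le1/(2C)$. The sequence $\Theta_n$ is then bounded, and Proposition 5.3 applied to the limit gives
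$$|\partial\Psi|\lesssim_MW_2,\qquad|\bar\nabla\Psi|\lesssim_MW_3.\tag{4.5}$$
For $\delta=1$, (4.3) follows from (3.10), because $P^2\lesssim\langle v\rangle^3$. For $\delta=0$ it follows from Proposition 6.1. Finally, (4.4) is Proposition 6.2. ∎

## 5. Estimates for the wave part

Let $\Psi$ be admissible, let $f$ solve (3.2), and put $\widetilde\Psi=\mathcal M\Psi$. Define $Ea=\nabla_v\cdot(aA)$, which maps $\mathcal S^{k,m}$ to $\mathcal S^{k,m+2}$. Integration by parts in $v$ gives $\mathcal I[a,\mathbf Tf]=\mathcal I[Ea,\Psi f]$. All such manipulations are justified by (3.9).

We have $\phi=\phi^{\rm lin}+\mathcal I[a_0,f]$ with $a_0=c(v)/(4\pi|y|)\in\mathcal S^{1,1}$. By Lemma 2.3,
$$\widetilde\Psi=\partial\phi^{\rm lin}+\mathcal B[a_b,f]+\mathcal I[a_1,\Psi f]+\mathcal I[a_2,f].\tag{5.1}$$
Here $a_b\in\mathcal S^{1,3}$, $a_1\in\mathcal S^{1,5}$ and $a_2\in\mathcal S^{2,5}$ are homogeneous in $y$, of degrees $-1$, $-1$ and $-2$. Each term of (5.1) is $C^1$, by (3.9).

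Let $e\in\mathbb R^3$ be a unit vector. A second use of Lemma 2.3 gives
$$\partial_e\mathcal I[a_1,\Psi f]=\mathcal I[\alpha_ea_1,(\mathbf T\Psi)f]+\mathcal I[E(\alpha_ea_1),\Psi\otimes\Psi f]+\mathcal B[\alpha_ea_1,\Psi f]+\mathcal I[D_ea_1,\Psi f].\tag{5.2}$$
For $b\in\mathcal S^{2,5}$, $0<\ell\le1$ and $b^\ell=(1-\chi_\ell)b$, it also gives
$$\partial_e\mathcal I[b,f]=\mathcal I[\chi_\ell b,\partial_ef]+\mathcal I[D_eb^\ell,f]+\mathcal I[E(\alpha_eb^\ell),\Psi f]+\mathcal B[\alpha_eb^\ell,f].\tag{5.3}$$
The last three terms add up to $\partial_e\mathcal I[b^\ell,f]$. All kernels in (5.2) and (5.3) belong to classes $\mathcal S^{k,9}$, uniformly in $\ell$.

Time derivatives need no separate treatment. By the wave equation, $\partial_t\widetilde\Psi$ is a linear expression in $\nabla_x\widetilde\Psi$ and $\int cf\,dv$.

### 5.1. The low order estimate and convergence

**Proposition 5.1.** *We have $|\widetilde\Psi-\partial\phi^{\rm lin}|\lesssim\epsilon W_1$. If $\epsilon_0$ is small, then $\widetilde\Psi$ is admissible.*

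*Proof.* Put $a^\sharp=(1-\chi_1)a_2$, $\widetilde\Psi^\sharp=\mathcal I[a^\sharp,f]$ and $\widetilde\Psi^\flat=\widetilde\Psi-\widetilde\Psi^\sharp$. By (5.1), (5.3), (3.7) and Lemma 2.1,
$$|\widetilde\Psi^\flat-\partial\phi^{\rm lin}|\lesssim\epsilon\big(B_1[\langle x\rangle^{-5}]+I_1[\tau_+^{-5}]+\tau_+^{-3}\big)\lesssim\epsilon W_2,$$
$$|\widetilde\Psi^\sharp|\lesssim\epsilon I_2[\tau_+^{-3}]\lesssim\epsilon W_1,$$
$$|\nabla_x\widetilde\Psi^\sharp|\lesssim\epsilon\big(I_3^1[\tau_+^{-3}]+I_2[\tau_+^{-5}]+B_2[\langle x\rangle^{-5}]\big)\lesssim\epsilon W_2.$$
Combine these with Lemma 2.2 and take $C\epsilon_0\le\Lambda$. ∎

**Proposition 5.2.** *The sequence $\Psi^n$ converges in $C^1_{\rm loc}$ to an admissible fixed point of $\mathcal M$. Classical solutions of (1.1) with the given data are unique.*

*Proof.* Work on $\mathcal C_T$. Let $f^n$ solve (3.2) with field $\Psi^n$, and put $Y_n(t)=\|\partial\Psi^n\|_t$.

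**Step 1: uniform bounds.** Differentiate (5.1), using (5.2) and (5.3) with $b=a_2$. The term containing $\mathbf T\Psi^n$ is $O_T(\int_0^tY_n)$. By (3.9), the first term of (5.3) is $O_T\big(\ell\exp(C\int_0^tY_n)\big)$. The second is $O_T(\lg(1/\ell))$, and all other terms are $O_T(1)$.

Choose $\ell=\exp(-C\int_0^tY_n)$. Then $Y_{n+1}(t)\le C_T+C_T\int_0^tY_n$. After enlarging $C_T$, induction gives $Y_n(t)\le C_T\exp(C_Tt)$.

**Step 2: uniform convergence.** The difference $h=f^n-f^{n-1}$ has zero data and solves
$$\mathbf Th+(A\Psi^n)\cdot\nabla_vh=-\big(A(\Psi^n-\Psi^{n-1})\big)\cdot\nabla_vf^{n-1}.$$
By (3.9) and Step 1, $\langle v\rangle^{39}|h|\lesssim_T\int_0^t\|\Psi^n-\Psi^{n-1}\|_s\,ds$. Then (5.1) gives
$$\|\Psi^{n+1}-\Psi^n\|_t\lesssim_T\int_0^t\|\Psi^n-\Psi^{n-1}\|_s\,ds.$$
Hence $\Psi^n$ and $\langle v\rangle^{39}f^n$ converge uniformly. The same computation proves uniqueness, because (3.9) and (5.1) hold on $\mathcal C_T$ for any classical solution.

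**Step 3: convergence of derivatives.** Let $\Delta(t)=\limsup_{n,m\to\infty}\|\partial\Psi^n-\partial\Psi^m\|_t$, and fix $\ell$. The first term of (5.3) is $O_T(\ell)$, uniformly in $n$. All other terms converge uniformly by Step 2, except the one containing $\mathbf T\Psi^n$. Fatou's lemma gives $\Delta(t)\le C_T\ell+C_T\int_0^t\Delta$. Letting $\ell\to0$, we get $\Delta=0$.

Finally, $\mathcal I[a^\sharp,f^n]$ converges together with its gradient, by (5.3). So the limit is admissible, and it is a fixed point by (5.1). ∎

### 5.2. The high order estimate

**Proposition 5.3.** *Assume (2.2) and $|\partial\Psi|\le\Theta W_2$. Then, with $C$ independent of $M$ and $\Theta$,*
$$|\partial\widetilde\Psi|\le(C_M+C\epsilon\Theta)W_2,\qquad|\bar\nabla\widetilde\Psi|\le(C_M+C\epsilon\Theta)W_3.$$

*Proof.* Fix $(t,x)$ and a unit vector $e$. We estimate $\partial_e$ of each term of (5.1). The free wave is covered by Lemma 2.2.

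**Case 1: the boundary term.** We have $|\mathcal B[a_b,\partial_ef]|\lesssim MB_1[\langle x\rangle^{-5}]\lesssim M\tau_+^{-1}\tau_-^{-3}$. By rotation invariance,
$$\Omega\mathcal B[a_b,f]=\mathcal B[\Omega_ya_b,f]+\mathcal B[a_b,\Omega f]=O(M\tau_+^{-1}\tau_-^{-2}).$$
The tangential bound follows as in Lemma 2.2.

**Case 2: the term $\mathcal I[a_1,\Psi f]$.** The last term of (5.2) is $O(\epsilon I_2[\tau_+^{-5}])=O(\epsilon W_*)$. Since $|\mathbf T\Psi|+|\Psi|^2\lesssim(1+\Theta)W_1$, (3.7) bounds the other three by
$$C\epsilon(1+\Theta)\big(I_1[\tau_+^{-5}]+B_1[\langle x\rangle^{-5}]\big)\lesssim\epsilon(1+\Theta)W_2.$$
These three kernels contain the factor $\theta\cdot e$, which does not depend on $v$ and so commutes with $E$. If $e\perp x$, then $|\theta\cdot e|\le|x-y|/|y|$. In that case the bound improves to
$$C\epsilon(1+\Theta)\big(I_2[\tau_+^{-4}]+B_2[\langle x\rangle^{-4}]\big)\lesssim\epsilon(1+\Theta)W_*.$$

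**Case 3: the term $\mathcal I[a_2,f]$.** Let $1=\sum_{j\ge0}\psi_j(v)$ be a smooth dyadic partition, with $\langle v\rangle\sim2^j$ on the support of $\psi_j$. By (3.10) and (3.3), on this support
$$|\nabla_xf|\lesssim MH_j,\qquad H_j:=\exp\big(C(1+\Theta)2^{3j}\big),$$
with $C$ independent of $M$. Apply (5.3) to $b=\psi_ja_2$ with the radius
$$\ell=\ell_j:=2^{-9j}H_j^{-1}\tau_+(t,x)^{-3}.$$
The first term is $O(2^{8j}\ell_jMH_j)=O(2^{-j}M\tau_+^{-3})$. In the other three, the kernels grow at most like $\langle v\rangle^9$, so (3.7) and (2.1) gain a factor $2^{-4j}$. They are bounded by
$$C\epsilon2^{-4j}\big(\tau_+^{-3}\lg(\tau_+/\ell_j)+I_2[\tau_+^{-5}]+B_2[\langle x\rangle^{-5}]\big).$$
Now $\lg(\tau_+/\ell_j)\lesssim(1+\Theta)2^{3j}\lg\tau_+$. Summing over $j$ gives $|\partial_e\mathcal I[a_2,f]|\lesssim(M+\epsilon(1+\Theta))W_*$.

The source $\int cf\,dv$ is $O(\epsilon W_2)$, so the time derivative obeys the same bound as the gradient. ∎

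### 5.3. The asymptotic field

**Proposition 5.4.** *The fixed point $\Psi$ satisfies (4.2), and $|\Psi_\infty(w)|\le L(1-|w|)^{-1}$.*

*Proof.* Let $S=t\partial_t+x\cdot\nabla_x$ and $z=x-t\hat v$. Since $a_2$ is homogeneous of degree $-2$, rescaling $y$ in $\Psi^\sharp=\mathcal I[a^\sharp,f]$ gives
$$(S+2)\Psi^\sharp=\mathcal I[a^\sharp,(S+3)f]-\mathcal I[(y\cdot\nabla\chi_1)a_2,f].$$
The last term is $O(\epsilon\tau_+^{-3})$. We have $(S+3)f=t\mathbf Tf+\nabla_x\cdot(zf)$ and $\mathbf Tz=0$. By Lemma 2.3, the first term equals
$$\mathcal I[a^\sharp,t\mathbf Tf]+\sum_{i=1}^3\Big(\mathcal I[\alpha_{e_i}a^\sharp,z_i\mathbf Tf]+\mathcal I[D_{e_i}a^\sharp,z_if]+\mathcal B[\alpha_{e_i}a^\sharp,z_if]\Big).$$
In the terms with $\mathbf Tf$, integrate by parts in $v$ and use $t+|z|+|\nabla_vz|\lesssim\tau_+$. Then (3.7) gives
$$|(S+2)\Psi^\sharp|\lesssim\epsilon\big(I_2[\tau_+^{-4}]+\lg\tau_+\,I_3^1[\tau_+^{-3}]+B_2[\langle x\rangle^{-4}]\big)\lesssim\epsilon W_2\lg\tau_+.$$
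At the point $(t,tw)$ with $t\ge2$, we have $W_2\lesssim(1-|w|)^{-2}t^{-3}\log t$. Hence
$$\Big|\frac d{dt}\big(t^2\Psi^\sharp(t,tw)\big)\Big|\lesssim(1-|w|)^{-2}t^{-2}\log^2t.$$
Integrate in time and add the bound $|\Psi^\flat|\le LW_2$. The bound on $\Psi_\infty$ follows from $|\Psi|\le LW_1$. ∎

## 6. Estimates for the Vlasov part

In this section $(f,\Psi)$ is the solution, and (2.2) and (4.5) hold.

### 6.1. Polynomial bounds for the gradient

The vector $\Pi p$ keeps the derivatives orthogonal to $v$ and multiplies the parallel one by $\langle v\rangle^{-2}$. We measure $p$ by $|\Pi p|+|p|/P$. This is the weighting of the good derivatives introduced in [10] for the Vlasov-Maxwell system.

**Proposition 6.1.** *If $\delta=0$, then $\mathcal N\lesssim_MP^2(|p(0)|+|q(0)|)\lesssim_M\langle x_0\rangle^{-5}P^{-37}$.*

*Proof.* By (3.3), $\langle V\rangle\sim P$ at all times. Let $\omega=X/|X|$, or any unit vector if $X=0$. Then $\dot u=1-\omega\cdot\hat V$ almost everywhere. Since $|\omega-\hat V|^2\le2\dot u$, we have
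$$|\Pi\omega|\le|\omega-\hat V|+\dot u\le3\sqrt{\dot u},\qquad P^{-1}\le\sqrt{2\dot u}.$$
In (3.8), split $\nabla_x\Psi$ into its radial and tangential parts. This gives
$$|\Pi\dot p|\lesssim\big(\dot u|\nabla_x\Psi|+P^{-1}|\bar\nabla\Psi|\big)|q|,\qquad P^{-1}|\dot p|\lesssim\dot u|\nabla_x\Psi||q|.$$
The factor $\dot u$ is the gain that a null condition would normally supply.

For a constant $\gamma\ge1$, put
$$Q(t)=\sup_{s\le t}\Big(\frac{|q|}{1+s}+|\Pi p|+\frac{\gamma|p|}P\Big).$$
Then $|\dot\Pi p|\lesssim\gamma^{-1}|\Psi|Q$, and
$$\frac{|q(t)|}{1+t}\le|q(0)|+\sup_{[0,t]}|\Pi p|+\int_0^t|\mathcal R|Q\,ds.$$
Combining these estimates, we get $Q(t)\le3\gamma(|p(0)|+|q(0)|)+\int_0^tkQ\,ds$, where
$$k\lesssim(\gamma^{-1}+P^{-1})|\Psi|+\gamma\tau_+\dot u|\nabla_x\Psi|+P^{-1}\tau_+|\bar\nabla\Psi|.$$
By (4.5), $\tau_+\dot u|\nabla_x\Psi|\lesssim_M\dot u(1+|u|)^{-3/2}$. Its integral is $O_M(1)$, because $u$ is increasing. By (4.5) and (3.5), the last term also has integral $O_M(1)$. Thus
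$$\int_0^\infty k\,dt\le C\gamma^{-1}\lg P+C_M\gamma.$$
Choose $\gamma\ge C$. Gronwall's inequality gives $Q\lesssim_MP(|p(0)|+|q(0)|)$, and $\mathcal N\le P\sup Q$. ∎

### 6.2. Modified scattering

**Proposition 6.2.** *The estimate (4.4) holds.*

*Proof.* Fix $t\ge2$ and $(x,v)$, and let $X=x+t\hat v+\mathscr C(v)\log t$. Below, $P$, $x_0$, $p$, $q$ and $\mathcal N$ refer to the characteristic through $(t,X,v)$. By (3.2) and the definition of $\mathscr C$,
$$\partial_tg=-\langle v\rangle^{-1}(A\Psi)\cdot(q+t\Pi p)+t^{-1}\Big(G(v)\big(t^2\Psi(t,X)-\Psi_\infty(\hat v)\big)\Big)\cdot p.\tag{6.1}$$
By (3.4), $t^2|\Psi(t,X)|\lesssim P^2\langle x_0\rangle$. We claim that
$$|t^2\Psi(t,X)-\Psi_\infty(\hat v)|\lesssim P^6\langle x_0\rangle^2t^{-1}\log^2t.$$
Let $z=X-t\hat v$, so that $|z|\lesssim P^2\langle x_0\rangle\log t$ by (3.6). If $|z|\le t/(4\langle v\rangle^2)$, the claim follows from (3.1) and (4.2). Otherwise, bound the left side by $CP^2\langle x_0\rangle$ and multiply by $4\langle v\rangle^2|z|/t\ge1$.

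With (3.11), the identity (6.1) now gives
$$|\partial_tg|\lesssim_MP^6\langle x_0\rangle^2\,\mathcal N\,t^{-2}\log^2t.$$
If $\delta=0$, Proposition 6.1 gives $P^6\langle x_0\rangle^2\mathcal N\lesssim_M\langle v\rangle^{-31}$. If $\delta=1$, (3.10) and (2.2) give $P^6\langle x_0\rangle^2\mathcal N\lesssim_M\exp(C_M\langle v\rangle^3)$. Integrating in time, we obtain a continuous limit $f_\infty$ and the power rates in (4.4).

For the uniform bound when $\delta=1$, use the power rate if $C_M\langle v\rangle^3\le\frac12\log t$. Otherwise use $|g|+|f_\infty|\lesssim\langle v\rangle^{-39}\lesssim_M(\log t)^{-13}$. ∎

## Appendix A. Superpolynomial growth for forces of order one

The example has $c=0$, so the growth comes from transport in a free wave. Step 3 is the standard invariant cone argument near a saddle.

**Proposition A.1.** *Let $K=2$, $c=0$ and $A(v)\partial\phi=\langle v\rangle(0,\partial_t\phi)\in\mathbb R\times\mathbb R^2$. There are $\phi_0,\phi_1\in C_c^\infty$ and a Schwartz function $f_0\ge0$, arbitrarily small in the norms of (2.1) and (2.2), with the following property. For some sequence $t_j\to\infty$, we have $t_j^{-m}\|\nabla_{x,v}f(t_j)\|_{L^\infty}\to\infty$ for every $m$.*

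*Proof.* **Step 1: a hyperbolic periodic orbit.** Let $\bar\eta(s)\in\mathbb R^2$ be smooth and $1$-periodic, with $\bar\eta(0)=0$. Let it run once counterclockwise around the boundary of $[0,3]^2$, stopping at the corners. Put $h=1+|\bar\eta|^2$ and $F=h\bar\eta'$. Then $\bar\eta$ solves $\eta'=F(s)/(1+|\eta|^2)$.

Consider a side on which $\bar\eta_i$ moves and $\bar\eta_l$ is constant. There a solution $\nu$ of the linearized equation satisfies $\nu_l'=0$ and $(h\nu_i)'=-2\bar\eta_l\bar\eta_i'\nu_l$. The four sides therefore act successively by
$$\nu_1\mapsto\frac{\nu_1}{10},\qquad\nu_2\mapsto\frac{10\nu_2-18\nu_1}{19},\qquad\nu_1\mapsto\frac{19\nu_1+18\nu_2}{10},\qquad\nu_2\mapsto10\nu_2.$$
The monodromy matrix is
$$\mathsf M=\frac1{19}\begin{pmatrix}37/100&18\\-18&100\end{pmatrix}.$$
It has determinant $1$ and trace larger than $5$. So its eigenvalues are $\lambda>4$ and $1/\lambda$.

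**Step 2: the wave.** For $j\ge j_0$ put
$$k=4^j,\qquad a=k^{-j},\qquad N=2^{j-1},\qquad\mu=aN^{-2},\qquad T=\frac{2a}{k\mu^3}.$$
Let $\kappa_j$ be a standard cutoff supported in $[-1-2^{1-j},-1-2^{-j}]$ and equal to $1$ on the middle half of this interval. Define
$$\Phi(u)=\sum_{j\ge j_0}a\,\kappa_j(u)\int_{-1}^uF(ku')\,du',\qquad\phi=\frac{\Phi(t-|x|)}{|x|}.$$
The $j$-th term has $C^m$ norm $O_m(4^{j(m-j)})$. Thus $\phi$ is a smooth free wave for $t\ge0$, with compactly supported data that are small when $j_0$ is large. On the $j$-th middle half, $\partial_t\phi=aF(ku)/|x|$, and $s=ku$ runs through $N$ full periods.

The component $V_1$ is conserved. For characteristics with $X_1>0$, write
$$V=(\mu^{-1},\eta),\qquad(X_2,X_3)=\mu T\xi,\qquad|X|=T\rho.$$
Taylor expansion gives $\dot u=\frac12\mu^2H$, where $H=1+|\eta-\xi/\rho|^2+O(\mu^2)$ is a smooth function of $(\eta,\xi,\rho,\mu^2)$. With $s$ as the independent variable,
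$$\eta'=\frac{\mu\langle V\rangle F(s)}{\rho H},\qquad\xi'=\frac{N^{-2}\eta}{\mu\langle V\rangle H},\qquad\rho'=\frac{N^{-2}(1-\dot u)}H,$$
where $\mu\langle V\rangle=\sqrt{1+\mu^2(1+|\eta|^2)}$.

**Step 3: expansion over $N$ periods.** Let $\zeta=(\xi,\rho-1)$, and let $\mathcal P_j$ be the period map in the variables $(\eta,\zeta)$. It moves $\zeta$ by $O(N^{-2})$. As $j\to\infty$, it converges in $C^1$ near the origin to a smooth map $\mathcal P$ with
$$\mathcal P(0)=0,\qquad D\mathcal P(0)=\begin{pmatrix}\mathsf M&*\\0&\mathrm{Id}\end{pmatrix}.$$
Let $(\eta_+,\eta_-)$ be coordinates in an eigenbasis of $\mathsf M$, with $\eta_+$ the expanding one. For a small $\vartheta>0$, consider the cone of tangent vectors
$$|d\eta_-|\le|d\eta_+|,\qquad|d\zeta|\le\vartheta|d\eta_+|.$$
The matrix $D\mathcal P(0)$ maps this cone into its interior and multiplies $|d\eta_+|$ by more than $3$. The same holds for $D\mathcal P_j$ on a fixed neighborhood of the origin when $j$ is large.

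Fix a small $\gamma>0$. Say that a curve has *level $i$* if it is a $C^1$ graph over $|\eta_+|\le\gamma$, tangent to the cone, on which $|\eta_-|\le\gamma$ and $|\zeta|\le CiN^{-2}$. Let $i<N$ and let $j$ be large. On the image of such a curve, $|\eta_-|\le\gamma/4+O(\gamma^2)+o(1)\le\gamma$. The endpoints of the image have $\eta_+$ of opposite signs, with $|\eta_+|\ge4\gamma-O(\gamma^2)-o(1)>\gamma$. So the image contains a curve of level $i+1$.

Start from the segment $\eta_-=0$, $\zeta=0$. We obtain an orbit along which the final $\eta_+$ has derivative at least $3^N$ in absolute value with respect to the initial $\eta_+$.

**Step 4: conclusion.** Let $t'<t''$ be the times at which this characteristic begins and ends the $N$ periods. Let $z_j=(x_0,v_0)$ be its position at time $0$, and let $\Xi_t$ be the flow from time $0$ to time $t$. We have $T-2\le t'<t''\le2T$. By (3.3), the quantities $T$, $|z_j|$, $P$ and $\mu^{-1}$ are all at most $\exp(Cj^2)$.

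To pass from fixed $u$ to fixed $t$, use $\dot u\gtrsim\mu^2$ and $|\dot V|\lesssim\mu^{-1}$. Step 3 then gives
$$3^N\lesssim\mu^{-3}\|D\Xi_{t''}(z_j)\|\,\|D\Xi_{t'}(z_j)^{-1}\|.$$
By Liouville's formula and (3.5), $|\log\det D\Xi_t|\lesssim\lg P$. Also $\|D\Xi\|\le\|D\Xi^{-1}\|^5\det D\Xi$. Hence, for one of the times $t_j\in\{t',t''\}$ and $j$ large,
$$\|D\Xi_{t_j}(z_j)^{-1}\|\ge\exp(2^j/20).$$
Choose a unit vector $e_j\in\mathbb R^6$ at which the transpose of $D\Xi_{t_j}(z_j)^{-1}$ attains its norm, and set
$$f_0(z)=\sum_{j\ge j_0}\exp(-j^3)\,\big(1+e_j\cdot(z-z_j)\big)\,\chi(2|z-z_j|).$$
The supports are disjoint, because $z_j$ has $v_1=\mu^{-1}$ and these numbers are widely separated. Since $|z_j|\le\exp(Cj^2)$, the function $f_0$ is Schwartz, nonnegative, and small for $j_0$ large. Finally,
$$\|\nabla_{x,v}f(t_j)\|_{L^\infty}\ge\exp(2^j/20-j^3),\qquad t_j\le\exp(Cj^2),$$
and $t_j\to\infty$. This proves the proposition. ∎

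## References

[1] L. Bigorgne, Sharp asymptotic behavior of solutions of the 3d Vlasov-Maxwell system with small data, arXiv:1812.11897.

[2] L. Bigorgne, Global existence and modified scattering for the solutions to the Vlasov-Maxwell system with a small distribution function, *Anal. PDE* 18 (2025), 629–714.

[3] L. Bigorgne, Global dynamics of Vlasov-wave systems without the null condition under exponential momentum decay, arXiv:2608.27053.

[4] F. Bouchut, F. Golse, C. Pallard, Classical solutions and the Glassey-Strauss theorem for the 3D Vlasov-Maxwell system, *Arch. Ration. Mech. Anal.* 170 (2003), 1–15.

[5] E. Breton, Modified scattering for small data solutions to the Vlasov-Maxwell system: a short proof, arXiv:2503.01677.

[6] D. Fajman, J. Joudioux, J. Smulevici, Sharp asymptotics for small data solutions of the Vlasov-Nordström system in three dimensions, arXiv:1704.05353.

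[7] R. Glassey, W. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, *Arch. Ration. Mech. Anal.* 92 (1986), 59–90.

[8] R. Glassey, W. Strauss, Absence of shocks in an initially dilute collisionless plasma, *Comm. Math. Phys.* 113 (1987), 191–208.

[9] J. Schaeffer, A small data theorem for collisionless plasma that includes high velocity particles, *Indiana Univ. Math. J.* 53 (2004), 1–34.

[10] X. Wang, Propagation of regularity and long time behavior of 3D massive relativistic transport equation I: Vlasov-Nordström system, arXiv:1804.06560.

[11] X. Wang, Propagation of regularity and long time behavior of the 3D massive relativistic transport equation II: Vlasov-Maxwell system, arXiv:1804.06566.

[12] D. Wei, S. Yang, On the 3D relativistic Vlasov-Maxwell system with large Maxwell field, arXiv:2005.06130.
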